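\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\adding}{sum}
\DeclareMathOperator{\counting}{count_\le}
\newcommand{\DEF}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{The Diameter and the Sum of Pairwise Distances\\
in Planar Graphs without Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cabello's theorem on distances in directed planar graphs
with real arc lengths and no negative cycles. A single deterministic algorithm computes,
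for every vertex, its eccentricity, the sum of its distances to all vertices, and the
number of vertices within a given distance. It takes $O(n^{7/4}\polylog(n))$ time, which
is within the original expected bounds of $O(n^{11/6}\polylog(n))$ and
$O(n^{15/8}\polylog(n))$. Voronoi diagrams are replaced by an inclusion--exclusion
formula of linear size, which is found with a priority queue and evaluated with range trees.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Consider a directed graph $G$ on $n$ vertices whose arcs have real lengths, and in which no
cycle has negative length. We write $d_G(x,y)$ for the length of a shortest path from $x$ to
$y$, or $+\infty$ if there is none. For a vertex $x$, a set $U$ of vertices and a threshold
$\delta\in\RR$, we study the quantities
\begin{align*}
  \diam(x,U,G) ~&:=~ \max_{u\in U} d_G(x,u),\\
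  \adding(x,U,G) ~&:=~ \sum_{u\in U} d_G(x,u),\\
  \counting(x,U,G,\delta) ~&:=~ |\{u\in U\mid d_G(x,u)\le\delta\}|.
\end{align*}
We call them the \DEF{statistics} of $x$ with respect to $U$. The statistics of all vertices
with respect to $V(G)$ determine the diameter, the sum of the pairwise distances, and the
number of pairs at distance at most $\delta$.

Under the strong exponential time hypothesis, even the diameter of a sparse graph requires
$n^{2-o(1)}$ time~\cite{RV13}. Cabello~\cite{Cab19} showed that planar graphs behave
differently. His algorithms compute the maxima and the sums for all vertices in
$O(n^{11/6}\polylog(n))$ expected time, and the counts in $O(n^{15/8}\polylog(n))$ expected
time. The purpose of this paper is to prove this theorem by elementary means.

\paragraph{Related work.}
Cabello's proof constructs additively weighted Voronoi diagrams in the pieces of an
$r$-division. It represents bisectors in the dual graph, tabulates the diagrams of three
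sites, and invokes the randomized construction of abstract Voronoi diagrams~\cite{KMM93}.
Further data structures then extract information from the cells.
Gawrychowski, Kaplan, Mozes, Sharir and Weimann~\cite{GKMSW21} obtain the maxima and the sums
deterministically in $O(n^{5/3}\polylog(n))$ time. They build the diagrams by divide and
conquer, using persistent bisectors and a search for the vertices where three cells meet.
Zheng and Prigan~\cite{ZP26} recently computed the maxima in $O(n^{3/2}\polylog(n))$ time.
They search the cells with envelopes of pseudolines, and they rely on the Voronoi construction
and the distance oracle of Mozes and Prigan~\cite{MP26}. The algorithm of Fredslund-Hansen,
Mozes and Weimann~\cite{FMW26} for unweighted, undirected graphs also uses Voronoi diagrams.
For the maxima and the sums, our algorithm is slower than these successors of Cabello's.
Its advantage is the short proof.

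A different line of work uses VC-dimension to compute the diameter of minor-free graphs in
truly subquadratic time~\cite{DHV22,LW24}, and Zheng~\cite{Zhe26} has extended it to real
weights. We do not know of a derivation of Cabello's full theorem along that line.

\paragraph{Our approach.}
We keep Cabello's outer framework. It reduces the problem to queries of the following form.
There are $b$ sites $s_1,\dots,s_b$ on a face of a plane graph $H$, and there is a fixed set
$U$ of targets. Given weights $w_1,\dots,w_b$, we must aggregate the values
\[
  \min_{1\le i\le b}\bigl(w_i+d_H(s_i,u)\bigr),\qquad u\in U,
\]
in time nearly linear in $b$.

For three sites this is a range query in $\RR^3$. For many sites, we remove one site at a
time. We show that there is always a site whose removal changes the minimum, at every target,
exactly as it would if only this site and its two neighbours existed. Each removal is thus
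accounted for by a few range queries. Moreover, such a site is easy to find: every site has a
priority that depends only on the site and its two neighbours, and any site of smallest
priority will do. This gives the sum and the count, and the maximum follows from the count by
binary search. We never determine which site serves which target.

\begin{theorem}
\label{thm:main}
Given a directed planar graph $G$ with $n$ vertices, real arc lengths and no negative cycle,
and given $\delta\in\RR$, the values $\diam(x,V(G),G)$, $\adding(x,V(G),G)$ and
$\counting(x,V(G),G,\delta)$ for all $x\in V(G)$ can be computed deterministically in
$O(n^{7/4}\polylog(n))$ time.
\end{theorem}

Since $7/4<11/6<15/8$, this contains the main theorem of~\cite{Cab19}. Apart from textbook
material, the proof uses only $r$-divisions and single-source shortest paths in planar graphs.

Several ingredients have predecessors. The crossing argument in Lemma~\ref{le:cross} is that of
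Li and Parter~\cite{LP19}. Subtracting the distance from one fixed site appears in the work of
Le and Wulff-Nilsen~\cite{LW24}, and Zheng and Prigan~\cite{ZP26} use the crossing argument to
show that the resulting profiles are pseudolines. Range searching for distances across a
separator is due to Cabello and Knauer~\cite{CK09}. Inclusion--exclusion over a Delaunay
triangulation goes back to Naiman and Wynn~\cite{NW92} and Edelsbrunner~\cite{Ede95}.
Its combinatorial counterparts in our setting are ABAB-free hypergraphs~\cite{AKP20} and their
outerplanar supports~\cite{RS25}. Removing ears with a priority queue is modelled on Devillers'
algorithm for deletion in Delaunay triangulations~\cite{Dev02}, and our priorities resemble the
circle events in Fortune's sweep~\cite{For87}. What we believe to be new is the removal rule
for graph distances, with its proof in Section~\ref{sec:removal}, and its use in place of
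Voronoi diagrams.

\paragraph{Assumptions.}
Arithmetic operations and comparisons on real numbers take constant time. The input has no
loops or parallel arcs; otherwise we drop the loops and keep a shortest arc of each parallel
class. Shortest paths need not be unique, and distances may coincide or be infinite.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes notation and recalls two standard tools.
Section~\ref{sec:face} proves the one property of planar distances that we need.
Section~\ref{sec:removal} derives the removal rule, and Section~\ref{sec:ds} turns it into a
data structure. Section~\ref{sec:together} applies the data structure to an $r$-division and
proves Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}
\label{sec:prelim}

We write $[b]=\{1,\dots,b\}$. The notation $\tilde O(\cdot)$ hides factors that are
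polylogarithmic in the size of the graph under discussion.

\paragraph{Graphs.}
Edges, faces, neighbours, components and $k$-connectivity refer to the underlying undirected
graph. A plane graph is a planar graph with a fixed embedding.

\paragraph{Shortest paths.}
In a directed planar graph with $n$ vertices, real arc lengths and no negative cycle, the
distances from a given vertex can be computed deterministically in $O(n\log^2 n)$
time~\cite{KMW10}. Reversing the arcs gives the distances to a given vertex.

\paragraph{Range searching.}
Suppose that each of $r$ points in $\RR^3$ carries a constant number of real values. A
\DEF{range tree} for these points is built in $O(r\polylog(r))$ time. Given an axis-parallel
box, it returns in $O(\polylog(r))$ time the number of points in the box, and the sum and the
maximum of each value over those points~\cite{Ben80}, \cite[Chapter~5]{BCKO08}. Points may
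coincide, and each side of the box may be open, closed or absent. The maximum of the empty set
is $-\infty$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distances from the vertices of a face}
\label{sec:face}

In Sections~\ref{sec:face}--\ref{sec:ds}, $H$ is a strongly connected plane graph with no
negative cycle, and $s_1,\dots,s_b$ are distinct vertices that appear in this cyclic order on
one face. We call the indices $1,\dots,b$ \DEF{sites}. We fix a nonempty set $U\subseteq V(H)$
of \DEF{targets} and write
\[
  c_i(u) ~:=~ d_H(s_i,u).
\]

\begin{lemma}
\label{le:cross}
Let $u,u'\in U$ and put $g(i)=c_i(u)-c_i(u')$. For any sites $i<j<k<\ell$ we have
\[
  \max\{g(j),g(\ell)\} ~\ge~ \min\{g(i),g(k)\}.
\]
\end{lemma}
\begin{proof}
Take shortest paths from $s_j$ and $s_\ell$ to $u$, and from $s_i$ and $s_k$ to $u'$. Ignoring
directions, the first two paths connect $s_j$ with $s_\ell$, and the last two connect $s_i$ with
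$s_k$. These pairs interleave on a face. Hence, by the Jordan curve theorem, there are
$p\in\{j,\ell\}$ and $q\in\{i,k\}$ such that the path from $s_p$ to $u$ shares a vertex with the
path from $s_q$ to $u'$. Exchanging the parts after that vertex gives walks from $s_p$ to $u'$
and from $s_q$ to $u$ with the same total length. Therefore
$c_p(u')+c_q(u)\le c_p(u)+c_q(u')$, that is, $g(q)\le g(p)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Removing the sites one at a time}
\label{sec:removal}

Fix arbitrary weights $w_1,\dots,w_b\in\RR$. For a site $i$, a nonempty set $I$ of sites and a
target $u$, define
\[
  f_i(u) := w_i+c_i(u),\qquad
  F_I(u) := \min_{i\in I} f_i(u),\qquad
  h_i(u) := f_i(u)-c_1(u).
\]
At a fixed target, the values $h_i$ compare in the same way as the values $f_i$. We use $h$ to
make comparisons between different targets, and the point of the normalization is that
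$h_1(u)=w_1$ for every $u$.

A \DEF{list} is a set $L$ with $\{1,b\}\subseteq L\subseteq[b]$, read in increasing order. Its
elements other than $1$ and $b$ are \DEF{inner}. An inner site $j$ has a predecessor $j^-$ and a
successor $j^+$ in $L$. For the rest of this section we fix a list $L$. For $u\in U$ and
$t\in\RR$, let
\[
  S(u,t) ~:=~ \{i\in L\mid h_i(u)<t\}.
\]
An inner site $j$ is \DEF{isolated} in a set $S\subseteq L$ if $j\in S$ and $j^-,j^+\notin S$.
The \DEF{priority} $\tau(j)$ is the largest $t$ such that $j$ is isolated in $S(u,t)$ for some
target $u$, or $-\infty$ if there is no such $t$. Explicitly,
\begin{equation}
\label{eq:tau}
  \tau(j) ~=~ \max\Bigl\{\, \min\{h_{j^-}(u),h_{j^+}(u)\} ~\Big|~
     u\in U,~ h_j(u)<\min\{h_{j^-}(u),h_{j^+}(u)\} \Bigr\}.
\end{equation}
Thus $\tau(j)$ depends on $L$ only through $j^-$ and $j^+$.

A \DEF{gap} of $S\subseteq L$ is a nonempty set of the form $\{i\in L\mid p<i<q\}$ that is
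disjoint from $S$, where $p,q\in S$. All sites in a gap are inner. The next lemma is the core
of the paper.

\begin{lemma}
\label{le:gap}
For all $u\in U$ and $t\in\RR$, every gap of $S(u,t)$ contains a site of priority less than $t$.
\end{lemma}
\begin{proof}
We use induction on the size of the gap, for all $u$ and $t$ simultaneously. Let $\Gamma$ be a
gap of $S(u,t)$, delimited by $p<q$. Let $m$ be a site of smallest priority in $\Gamma$, put
$t'=\tau(m)$, and suppose for a contradiction that $t'\ge t$. Choose a target $u'$ such that $m$
is isolated in $S(u',t')$.

We claim that $S(u',t')$ contains $p$ or $q$. Suppose it contains neither. With $g$ as in
Lemma~\ref{le:cross}, put
\[
  e(i) ~:=~ h_i(u)-h_i(u') ~=~ g(i)-g(1).
\]
The sites $p$ and $q$ lie in $S(u,t)$ but not in $S(u',t')$, and the opposite holds for $m$.
Hence
\[
  e(p)<t-t',\qquad e(q)<t-t',\qquad e(m)>t-t',\qquad e(1)=0\ge t-t'.
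\]
In particular $p\ne1$. So $1<p<m<q$ and $\max\{g(p),g(q)\}<\min\{g(1),g(m)\}$, contrary to
Lemma~\ref{le:cross}. This proves the claim.

If $p\in S(u',t')$, then $S(u',t')$ contains $p$ and $m$ but not $m^-$, so it has a gap between
$p$ and $m$. If $q\in S(u',t')$, it likewise has a gap between $m$ and $q$. In both cases
$S(u',t')$ has a gap contained in $\Gamma\setminus\{m\}$. By induction this gap contains a site
of priority less than $t'=\tau(m)$, which contradicts the choice of $m$.
\end{proof}

For a function $\varphi\colon\RR\to\RR$ and a nonempty set $I$ of sites, let
\[
  \Phi(I) ~:=~ \sum_{u\in U}\varphi\bigl(F_I(u)\bigr).
\]

\begin{lemma}
\label{le:remove}
Let $j$ be an inner site of smallest priority in $L$. Then, for every function $\varphi$,
\[
  \Phi(L)-\Phi(L\setminus\{j\}) ~=~ \Phi(\{j^-,j,j^+\})-\Phi(\{j^-,j^+\}).
\]
\end{lemma}
\begin{proof}
We check that each target $u$ contributes equally to the two sides. Put
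$t=\min\{h_{j^-}(u),h_{j^+}(u)\}$. If $h_j(u)\ge t$, then removing $j$ changes neither minimum,
and $u$ contributes $0$ to both sides.

Otherwise $j$ is isolated in $S(u,t)$, so $t\le\tau(j)$. No inner site has priority less than
$t$, and thus $S(u,t)$ has no gap by Lemma~\ref{le:gap}. A set with an isolated site and no gap
consists of that site alone. So $h_i(u)\ge t$ for all $i\in L\setminus\{j\}$, and therefore
\[
  F_L(u)=f_j(u)=F_{\{j^-,j,j^+\}}(u)
  \qquad\text{and}\qquad
  F_{L\setminus\{j\}}(u)=F_{\{j^-,j^+\}}(u). \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Data structure for weighted sites}
\label{sec:ds}

We now let the weights be part of a query. We abbreviate $F=F_{[b]}$.

\begin{theorem}
\label{thm:ds}
Suppose that $H$ has $O(n)$ vertices and arcs, and that $|U|\le r$. After
$\tilde O(bn+b^3r)$ preprocessing time, the following query can be answered in $\tilde O(b)$
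time: given $w_1,\dots,w_b,\delta\in\RR$, return
\[
  \max_{u\in U}F(u),\qquad \sum_{u\in U}F(u),\qquad |\{u\in U\mid F(u)\le\delta\}|.
\]
\end{theorem}
\begin{proof}
\emph{Preprocessing.}
We compute all values $c_i(u)$ with $b$ shortest-path computations, and we sort them for each
$i$. For each triple $(i,j,k)\in[b]^3$ we build a range tree on the points
\[
  \bigl(c_i(u)-c_j(u),~c_i(u)-c_k(u),~c_i(u)\bigr),\qquad u\in U,
\]
where the point of $u$ carries the values $c_i(u)$ and $c_i(u)-c_1(u)$. This takes
$\tilde O(bn+b^3r)$ time.

\emph{Three sites.}
Once the weights are known, comparing $f_i(u)$ with $f_j(u)$, with $f_k(u)$ or with $\delta$
means comparing one coordinate of this point with a constant. A set of targets specified by
such comparisons therefore corresponds to a box. One range query gives its size and, after
accounting for the shift $w_i$, the sum of $f_i$ and the maximum of $h_i$ over it.

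Let $\varphi$ be the identity or the indicator function of $(-\infty,\delta]$. The following
two values can then be found in $\tilde O(1)$ time.
\begin{itemize}
\item The value $\Phi(I)$, when $|I|\le3$. Assign each target $u$ to the first $i\in I$ with
  $f_i(u)=F_I(u)$. The targets assigned to $i$ are specified by comparing $f_i$ with at most
  two other functions $f_j,f_k$. One query gives their contribution to $\Phi(I)$.
\item The priority $\tau(j)$, given $j^-$ and $j^+$. By~\eqref{eq:tau}, it is the larger of two
  numbers: the maximum of $h_{j^-}$ over the targets with $f_j<f_{j^-}\le f_{j^+}$, and the
  maximum of $h_{j^+}$ over the targets with $f_j<f_{j^+}\le f_{j^-}$.
\end{itemize}

\emph{The sum and the count.}
Start with $L=[b]$, stored as a linked list, and keep the inner sites in a priority queue.
While there is an inner site, take an inner site $j$ of smallest priority, record the triple
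$(j^-,j,j^+)$, and remove $j$ from $L$. Only the two neighbours of $j$ can change priority, so
the whole process takes $\tilde O(b)$ time. It ends with $L=\{1,b\}$ and a set $T$ of fewer
than $b$ recorded triples. Adding the identities of Lemma~\ref{le:remove} gives
\begin{equation}
\label{eq:formula}
  \Phi([b]) ~=~ \Phi(\{1,b\})+\sum_{(i,j,k)\in T}
     \Bigl(\Phi(\{i,j,k\})-\Phi(\{i,k\})\Bigr).
\end{equation}
The right side is evaluated in $\tilde O(b)$ time. The two choices of $\varphi$ yield the sum
and the count.

\emph{The maximum.}
Let $\mu=\max_{u\in U}F(u)$. We can test whether $\mu\le\theta$ in $\tilde O(b)$ time, by
checking whether the count for the threshold $\theta$ equals $|U|$. The number $\mu$ is among the
at most $br$ candidates $w_i+c_i(u)$, which are available as $b$ sorted arrays. We search them
with the usual weighted-median method; compare~\cite{JM78}.

The remaining candidates form an interval in each array. In each round we take the median of
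each nonempty interval and weight it by the size of the interval. Let $\theta$ be the weighted
median of these medians. At least a quarter of the remaining candidates are at most $\theta$,
and at least a quarter are at least $\theta$. If $\mu\le\theta$, we discard the candidates that
are at least $\theta$; otherwise we discard those that are at most $\theta$. With a binary
search in each array, a round takes $\tilde O(b)$ time, and after $O(\log(2br))$ rounds no
candidate is left. The value $\mu$ can be discarded only in a round with $\theta=\mu$. Hence
$\mu$ is the smallest $\theta$ that passed the test.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distance statistics in planar graphs}
\label{sec:together}

Until the proof of Theorem~\ref{thm:main}, we assume that $G$ is a simple plane triangulation
with $n\ge4$ vertices, that each edge carries an arc in both directions, and that there is no
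negative cycle. In particular, $G$ is $3$-connected and all distances are finite.

\paragraph{Divisions.}
A \DEF{piece} $P$ is the subgraph formed by a set of edges of $G$, each with its two arcs. Its
\DEF{boundary} $\partial P$ consists of the vertices of $P$ incident to an edge outside $P$.
We use the following form of Frederickson's $r$-divisions~\cite{Fre87}. We need no information
about the faces of the pieces.

\begin{theorem}[Klein, Mozes and Sommer~\cite{KMS13}]
\label{thm:division}
Given $r\le n$ larger than an absolute constant, one can compute in $O(n)$ time $O(n/r)$ pieces
that cover the edges of $G$, each with $O(r)$ vertices and $O(\sqrt r)$ boundary vertices.
\end{theorem}

\paragraph{Handling one piece.}
The next lemma follows Cabello's reduction~\cite{Cab19}, with the components outside the piece
taking the place of its holes.

\begin{lemma}
\label{le:piece}
Let $P$ be a piece with $O(r)$ vertices and $O(\sqrt r)$ boundary vertices, and let
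$U\subseteq V(P)$ be nonempty. The statistics of all vertices of $G$ with respect to $U$ can be
computed in $\tilde O(nr^{1/2}+r^{5/2})$ time.
\end{lemma}
\begin{proof}
We first compute the distances in $G$ from and to every vertex of $\partial P$, in
$\tilde O(nr^{1/2})$ time.

\emph{Vertices in the piece.}
A path that starts in $P$ either stays in $P$ or visits $\partial P$. Thus, for $x\in V(P)$ and
$u\in U$,
\[
  d_G(x,u) ~=~ \min\Bigl\{d_P(x,u),~\min_{s\in\partial P}\bigl(d_G(x,s)+d_G(s,u)\bigr)\Bigr\}.
\]
We compute all distances in $P$ and evaluate this expression for each pair $(x,u)$. This takes
$\tilde O(r^{5/2})$ time and gives the statistics of all $x\in V(P)$.

\emph{Vertices outside the piece.}
Let $K$ be a component of $G-V(P)$. Its neighbours lie in $\partial P$; let $b=b_K$ be their
number. Contract $K$ to a vertex $z$, merge parallel edges, and embed the resulting planar
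graph. Let $s_1,\dots,s_b$ be the neighbours of $z$ in their cyclic order around $z$, and put
$s_{b+1}=s_1$. For each $i\in[b]$, add an arc from $s_i$ to $s_{i+1}$ of length
$d_G(s_i,s_{i+1})$, drawn alongside the path $s_i,z,s_{i+1}$. Then delete $z$. In $O(n)$ time we
obtain a plane graph $H$ that contains $G-K$ and has $s_1,\dots,s_b$ in this order on a face.

Each vertex of $G-K$ is connected in $G-K$ to some $s_i$, so the new cycle makes $H$ strongly
connected. No arc of $H$ is shorter than the distance in $G$ from its tail to its head. Hence
$H$ has no negative cycle, and $d_H\ge d_G$ on the vertices of $H$. For $x\in K$ and $u\in U$
we have
\begin{equation}
\label{eq:split}
  d_G(x,u) ~=~ \min_{i\in[b]}\bigl(d_G(x,s_i)+d_H(s_i,u)\bigr).
\end{equation}
Indeed, the triangle inequality shows that no term on the right is smaller than $d_G(x,u)$.
Conversely, on a shortest path from $x$ to $u$, the last vertex of $K$ is followed by some
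$s_i$, and the rest of the path lies in $G-K$ and thus in $H$.

We build the data structure of Theorem~\ref{thm:ds} for $H$ and $U$. By~\eqref{eq:split}, the
query with weights $w_i=d_G(x,s_i)$ returns the statistics of $x$. Handling all $x\in K$ takes
$\tilde O(b_Kn+b_K^3r)$ time, including the preprocessing.

It remains to show that $\sum_K b_K=O(\sqrt r)$, for then these times add up to
$\tilde O(nr^{1/2}+r^{5/2})$. Let $k$ be the number of components. If $k\le1$, the bound is
clear. Otherwise the neighbours of each component separate it from the other components, so
$b_K\ge3$ by $3$-connectivity. Contracting all components gives a simple bipartite planar graph
between them and $\partial P$, with $\sum_K b_K$ edges. By Euler's formula,
\[
  3k ~\le~ \sum_K b_K ~\le~ 2\bigl(k+|\partial P|\bigr).
\]
Hence $k\le2|\partial P|$ and $\sum_K b_K\le6|\partial P|=O(\sqrt r)$.
\end{proof}

\paragraph{Combining the pieces.}
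We now return to an arbitrary planar input.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ exceeds a suitable constant. Let $\Lambda$ be the sum of the absolute
values of the arc lengths. In linear time we add arcs of length $2\Lambda+1$ so that $G$ becomes
a simple plane triangulation with both arcs on each edge. A simple path of old arcs has length
at most $\Lambda$, while a simple path or cycle that uses a new arc has length greater than
$\Lambda$. So no negative cycle appears, finite distances are unchanged, and infinite distances
become greater than $\Lambda$. It therefore suffices to solve the problem in the new graph with
the threshold $\min\{\delta,\Lambda\}$. If the maximum computed for a vertex exceeds $\Lambda$,
we report $+\infty$ as both its maximum and its sum.

Apply Theorem~\ref{thm:division} with $r=\lceil\sqrt n\,\rceil$, and assign each vertex to one
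piece that contains it. Let $U_P$ be the set of vertices assigned to the piece $P$. Whenever
$U_P$ is nonempty, we apply Lemma~\ref{le:piece} to $P$ and $U_P$. The sets $U_P$ partition
$V(G)$. Hence the statistics of a vertex with respect to $V(G)$ are obtained by taking the
largest of its maxima, adding its sums, and adding its counts. The total time is
\[
  O(n/r)\cdot\tilde O(nr^{1/2}+r^{5/2})
  ~=~ \tilde O(n^2r^{-1/2}+nr^{3/2}) ~=~ \tilde O(n^{7/4}). \qedhere
\]
\end{proof}

\begin{corollary}
For a directed planar graph with $n$ vertices, real arc lengths and no negative cycle, the
diameter, the sum of the pairwise distances, and the number of pairs at distance at most a given
$\delta$ can be computed deterministically in $O(n^{7/4}\polylog(n))$ time.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

The triples in~\eqref{eq:formula} triangulate the polygon with corners $1,\dots,b$, and they
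play the role of a Delaunay triangulation of the weighted sites. The only property of this
triangulation that we use is~\eqref{eq:formula} itself. For this reason ties, and sites that
serve no target, need no separate treatment. In fact, once the values $c_i(u)$ are known,
Sections~\ref{sec:removal} and~\ref{sec:ds} do not look at the graph at all. They apply to any
real matrix that satisfies the inequality of Lemma~\ref{le:cross}.

The exponent $7/4$ comes from building a range tree for every triple of sites. We leave open
whether the priorities and the terms of~\eqref{eq:formula} can be obtained just as simply from
data stored for pairs of sites, or for single sites. This seems the natural route to an
elementary proof of the faster bounds in~\cite{GKMSW21,ZP26}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
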